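\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\renewcommand{\P}{\mathcal P}
\renewcommand{\S}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sub}{\subseteq}
\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\bigskip}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{Embeddability in power semigroups of finite groups is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{power semigroup} of a group $G$, denoted $\P(G)$, consists of the non-empty subsets of $G$ under setwise multiplication. We show that no algorithm decides whether a finite semigroup embeds in $\P(G)$ for some finite group $G$, and that the same holds for periodic groups. This solves a problem of Bershadsky and Kublanovsky. The proof uses a product of two permutation groups to hide an arbitrarily large finite group behind a semigroup of bounded size. We also characterise the commutative semigroups that embed in $\P(G)$ for some periodic $G$, and so answer two further questions of the same authors.
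\end{abstract}

\section{Introduction}\label{sect:intro}

The systematic study of the power semigroup $\P(S)$ of a semigroup $S$ began with the 1967 paper of Tamura and Shafer \cite{TS}. Much of the later work asks how far $\P(S)$ determines $S$; see the survey \cite{Tringali}, and \cite{DL,LT} for recent progress. We follow a second line of work, which asks which semigroups occur inside $\P(G)$ when $G$ is a group. If $G$ is unrestricted, then all of them do. Trnkov\'a \cite{Trnkova} embedded every commutative semigroup in the power semigroup of an abelian group, and Bershadsky embedded every semigroup in that of a free group. Finiteness conditions on $G$ change the picture. Bershadsky and Kublanovsky showed that some semigroups do not embed in $\P(G)$ for any periodic $G$, and described the completely regular semigroups that do. An account of these results is given in \cite[Sections 1 and 5]{Notebook}; see also \cite{GI,Lau}. For finite groups, the \emph{divisors} are completely understood: a finite monoid divides some such $\P(G)$ precisely when it is a block group, a condition that is easy to test \cite{HMPR}. The corresponding question for \emph{subsemigroups} is posed by Bershadsky and Kublanovsky as Problem~1.3 of the 2026 collection \cite{Notebook}. It asks for an algorithm that decides whether a given finite semigroup embeds in the power semigroup of some finite group, or of some periodic group. As far as we know, both cases have remained open. We prove that there is no algorithm in either case.

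Our main tool is a product $KH$ of two permutation groups. We describe it in terms of the \emph{variant} $S^a$ of a semigroup $S$, which is the set $S$ under the sandwich operation $x\star_ay=xay$ \cite{Hickey}. Dolinka and East \cite{DE} analysed the variants $\T_X^a$ of a finite full transformation semigroup by means of the maps $f\mapsto fa$ and $f\mapsto af$. They showed that the regular part of $\T_X^a$ is an ``inflation'' of $\T_A$, where $A$ is the image of the idempotent $a$. In this inflation, the fibre over a permutation of $A$ splits into a left part and a right part. We apply the same two maps to the permutations of $X$ to define the subgroups $K$ and $H$, and the analogous fibres are translates of $KH$. Regarded as elements of a power semigroup, these fibres record a permutation of $A$ faithfully, and each is a product of two regular elements. Yet a product of any three of them is the whole symmetric group. The first two properties allow us to simulate a word problem, and the third keeps the simulating semigroup small.

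The closest earlier undecidability result is Kublanovsky's theorem on embeddings in finite $0$-simple semigroups; see Hall, Kublanovskii, Margolis, Sapir and Trotter \cite{HKMST}. From that work we take the plan of reducing a word problem to a finite list of embedding problems. Its Brandt semigroups are not available to us, however (Remark \ref{rem:Brandt}). The way our computation alternates between a semigroup and its mirror image was suggested by Sapir's work on amalgams \cite{Sapir}, and the way it moves letters past a central symbol is modelled on Mihailova's construction \cite{Mihailova}.

We proceed as follows. Sections \ref{sect:P} and \ref{sect:WP} contain what we need about power semigroups and word problems, and Section \ref{sect:TXa} describes the fibres mentioned above. In Section \ref{sect:main} we prove the main result (Theorem \ref{thm:main}): the finite semigroups that embed in $\P(G)$ for some finite $G$ cannot be recursively separated from those that embed in $\P(G)$ for no periodic $G$. It follows that the general embeddability criterion sought in \cite[Problem 5.5]{Notebook} cannot be effective. For commutative semigroups there is a simple criterion, which we give in Section \ref{sect:comm} (Theorem \ref{thm:comm}). It answers \cite[Problem 5.3]{Notebook} positively and \cite[Problem 5.4]{Notebook} negatively (Corollaries \ref{cor:periodic} and \ref{cor:local}).

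\section{Power semigroups}\label{sect:P}

This section contains two lemmas. One restricts the subsemigroups of $\P(G)$, and the other provides a way to build them.

Let $G$ be a group. The product of $U,V\in\P(G)$ is $UV=\set{gh}{g\in U,\ h\in V}$, and we often write $g$ for the singleton $\{g\}$. We put $U^{-1}=\set{g^{-1}}{g\in U}$, so that $(UV)^{-1}=V^{-1}U^{-1}$. A subsemigroup of $\P(G)$ need not be closed under this operation. If $G$ is periodic, then its non-empty subsemigroups are subgroups, so the idempotents of $\P(G)$ are precisely the subgroups of $G$. The next fact is standard.

\begin{lemma}\label{lem:inverse}
Let $G$ be a periodic group, and suppose $U,V\in\P(G)$ satisfy $UVU=U$ and $VUV=V$. Then $V=U^{-1}$.
\end{lemma}

\pf The set $VU$ is an idempotent, and hence a subgroup. If $g\in U$ and $h\in V$, then $g^{-1}=(hg)^{-1}h\in VUV=V$. So $U^{-1}\sub V$, and $V^{-1}\sub U$ by symmetry. \epf

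\begin{rem}\label{rem:Brandt}
The five-element Brandt semigroup does not embed in $\P(G)$ if $G$ is periodic. Indeed, suppose $U,V$ are as in Lemma \ref{lem:inverse}, and $U^2$ is a zero element of $\langle U,V\rangle$. Then $U\cdot UV=U^2$ is an idempotent, so it contains $1$. Hence $1\in UV\cdot U=U$, and so $1\in V$. This gives $U\sub UV\sub UVU=U$, so that $U=UV$.
\end{rem}

So we cannot simply send unwanted products to a zero. We send them to a small cyclic group instead. Given a group $G_0$ and $n\geq1$, the wreath product $G_0\wr\Z_n$ consists of the pairs $(g;k)$, where $g=(g_m)_{m\in\Z_n}\in G_0^n$ and $k\in\Z_n$, with product
\[
(g;k)(h;l)=\big((g_mh_{m+k})_{m\in\Z_n};\,k+l\big).
\]
For $i,j\in\Z_n$ and $U\in\P(G_0)$, define
\[
[i,U,j]=\set{(g;j-i)}{g_i\in U}\in\P(G_0\wr\Z_n).
\]
For fixed $i$ and $j$, this set determines $U$.

\begin{lemma}\label{lem:wreath}
For $i,j,k,l\in\Z_n$ and $U,V\in\P(G_0)$, we have
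\[
[i,U,j][k,V,l]=\begin{cases}
[i,UV,l] &\text{if $j=k$}\\
[i,G_0,j-k+l] &\text{if $j\neq k$.}
\end{cases}
\]
\end{lemma}

\pf The $m$th coordinate of $(g;j-i)(h;l-k)$ is $g_mh_{m+j-i}$, and different coordinates involve different entries of $g$ and of $h$. The only restrictions are $g_i\in U$ and $h_k\in V$. If $j=k$, both concern the $i$th coordinate, which therefore ranges over $UV$, while the others are arbitrary. If $j\neq k$, every coordinate has an unrestricted factor, so all of them are arbitrary. \epf

\section{Word problems}\label{sect:WP}

Here we put the undecidable problem from which we start into a convenient form.

An \emph{instance} is a tuple $\Pi=(\Sigma,\R,s,t)$, where $\Sigma$ is a finite set, $\R\sub\Sigma^3$ and $s,t\in\Sigma$. We call $\Pi$ \emph{valid} if $s=t$ holds in the semigroup with generators $\Sigma$ and relations $bc=d$, for $(b,c,d)\in\R$. We say $\Pi$ is \emph{refuted} in a semigroup $T$ if there is a map $\Sigma\to T:b\mapsto\bar b$ such that $\bar b\bar c=\bar d$ for all $(b,c,d)\in\R$, and $\bar s\neq\bar t$. A finite semigroup presentation, together with a pair of words, can be converted effectively into an instance presenting the same semigroup and the same pair of elements. To do this, we add a letter for each prefix of each word involved, and then identify letters that the relations declare equal.

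\begin{thm}[Gurevich \cite{Gurevich}; see also Gurevich and Lewis \cite{GL}]\label{thm:Gurevich}
There is no recursive set of instances that contains every instance refuted in some finite semigroup, and contains no valid instance. \hfill$\Box$
\end{thm}

We need the same statement for finite groups. The undecidability of the uniform word problem for finite groups is due to Slobodsko\u{\i} \cite{Slobodskoi}, and we claim no novelty for the following form of it. For completeness we deduce it from Theorem \ref{thm:Gurevich}, using a commutator calculation of the kind that Krsti\'c and McCool \cite{KM} used to present Steinberg groups. We write $[f,g]=fgf^{-1}g^{-1}$.

\begin{prop}\label{prop:groups}
There is no recursive set of instances that contains every instance refuted in some finite group, and contains no valid instance.
\end{prop}

\pf Given $\Pi=(\Sigma,\R,s,t)$, let $\Delta$ be the group with generators $e_{ij}(b)$, for $b\in\Sigma$ and distinct $i,j\in\{1,\ldots,5\}$, and the following relations, for $b,c\in\Sigma$:
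\begin{itemize}
\item[(a)] $[e_{ij}(b),e_{kl}(c)]=1$ if $j\neq k$ and $i\neq l$,
\item[(b)] $[e_{ij}(b),e_{jk}(c)]=[e_{im}(b),e_{mk}(c)]$ if $i,j,k,m$ are distinct,
\item[(c)] $[e_{ij}(b),e_{jk}(c)]=e_{ik}(d)$ if $i,j,k$ are distinct and $(b,c,d)\in\R$.
\end{itemize}
We claim that $e_{ij}(w)\in\Delta$ can be defined for all non-empty words $w$ over $\Sigma$ in such a way that
\begin{equation}\label{eq:St}
[e_{ij}(u),e_{jk}(v)]=e_{ik}(uv)\qquad\text{whenever $i,j,k$ are distinct.}
\end{equation}
For words of length $2$, this is possible by (b). Now let $N\geq3$, and suppose it has been done for words of length less than $N$.

First, (a) remains true if $b,c$ are replaced by words $u,v$, each of length less than $N$. This follows by induction on $|u|+|v|$. Indeed, if (say) $u=u_1u_2$ with both factors non-empty, choose $m\notin\{i,j,k,l\}$. Then $e_{ij}(u)=[e_{im}(u_1),e_{mj}(u_2)]$, and both entries commute with $e_{kl}(v)$.

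Next, let $w=w_1w_2w_3$ have length $N$, with all three factors non-empty, and let $i,m,j,k$ be distinct. Put
\[
f=e_{im}(w_1),\quad g=e_{mj}(w_2),\quad h=e_{jk}(w_3),\quad p=[f,g]=e_{ij}(w_1w_2),\quad q=[g,h]=e_{mk}(w_2w_3).
\]
By the previous paragraph, $f$ commutes with $h$, and $q$ commutes with $p$ and $h$. Hence
\[
fqf^{-1}=[pg,h]=p\,qh\,p^{-1}h^{-1}=q[p,h],
\]
and so $[f,q]=[p,h]$. Thus, for fixed $i,k$, two commutators of the form $[e_{ij}(u),e_{jk}(v)]$ with $uv=w$ are equal if they differ both in the index $j$ and in the place where $w$ is cut. There are three choices of $j$ and at least two places to cut, so all these commutators are equal. We take $e_{ik}(w)$ to be their common value, and the claim follows.

By (c) and \eqref{eq:St}, replacing a factor $bc$ of $w$ by $d$, where $(b,c,d)\in\R$, does not change $e_{ij}(w)$. So if $\Pi$ is valid, then $e_{12}(s)=e_{12}(t)$ in $\Delta$. Suppose instead that $\Pi$ is refuted in a finite semigroup $T$, which we may assume is a monoid. The elementary $5\times5$ matrices $I+\bar bE_{ij}$ over the finite ring $\mathbb F_2[T]$ satisfy (a)--(c). So some homomorphism from $\Delta$ to a finite group separates $e_{12}(s)$ from $e_{12}(t)$.

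Now write $\Delta$ by a finite semigroup presentation, and convert this and the pair $e_{12}(s),e_{12}(t)$ into an instance $\Pi'$. The map $\Pi\mapsto\Pi'$ is computable. The preimage under it of a set as in the statement would contradict Theorem \ref{thm:Gurevich}. \epf

\section{The variant semigroup $\T_X^a$}\label{sect:TXa}

We now construct the subsets that will carry the computation. Transformations act on the right. Fix $r\geq1$, and let $X=A\cup A'$ be a set of size $2r$, where $A=\{a_1,\ldots,a_r\}$ and $A'=\{a_1',\ldots,a_r'\}$. Put $A_i=\{a_i,a_i'\}$, and consider the idempotent
\[
a=\begin{pmatrix}A_1&\cdots&A_r\\a_1&\cdots&a_r\end{pmatrix}\in\T_X.
\]
We regard the symmetric group $\S_r$ as a subgroup of $\S_X$, with $a_i\gamma=a_{i\gamma}$ and $a_i'\gamma=a_{i\gamma}'$ for $\gamma\in\S_r$. Each such $\gamma$ commutes with $a$, and is determined by $\gamma a$.

In \cite[Section 5]{DE}, a regular element $f$ of $\T_X^a$ is described by the pair $(fa,af)$, which is then projected to $(afa)|_A\in\T_A$. The fibre over the identity is a rectangular band of mididentities, these being elements $e$ with $f\star_ae\star_ag=f\star_ag$ for all $f,g$. Permutations of $X$ are not regular in $\T_X^a$, but the same three maps make sense for them. Accordingly, we define
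\[
K=\set{g\in\S_X}{ag=a},\qquad H=\set{g\in\S_X}{ga=a},\qquad F_\gamma=\set{g\in\S_X}{aga=\gamma a},
\]
for $\gamma\in\S_r$. So $K$ is the subgroup fixing $A$ pointwise, $H$ is the subgroup preserving each $A_i$, and $F_1$ is the set of permutations that are mididentities of $\T_X^a$. The next result is our analogue of the rectangular structure in \cite[Theorem 5.7]{DE}.

\begin{prop}\label{prop:fibres}
Each $\gamma\in\S_r$ normalises $K$ and $H$, and $F_\gamma=\gamma KH=KH\gamma$. The sets $F_\gamma$ are pairwise disjoint.
\end{prop}

\pf Since $\gamma$ commutes with $a$, it normalises $K$ and $H$, and $F_\gamma=\gamma F_1$. If $k\in K$ and $h\in H$, then $(ak)(ha)=aa=a$, so $KH\sub F_1$. Conversely, if $g\in F_1$, then $a_ig\in A_i$ for all $i$. So some $h\in H$ agrees with $g$ on $A$, and then $gh^{-1}\in K$. The last statement holds because $\gamma a$ determines $\gamma$. \epf

The important feature of the next lemma is that the number of factors does not depend on $r$.

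\begin{lemma}\label{lem:five}
We have $KHKHK=\S_X$.
\end{lemma}

\pf Let $g\in\S_X$. It is enough to find $f\in HKHK$ that agrees with $g$ on $A$, since then $gf^{-1}\in K$. Put $J=\set{i}{a_ig\in A}$, and choose $\pi\in\S_r$ such that $a_ig=a_{i\pi}$ for all $i\in J$. Define the following permutations:
\begin{itemize}
\item $h_1\in H$ swaps the two points of every $A_i$,
\item $k_1\in K$ maps $a_i'$ to $a_{i\pi}'$ for every $i$,
\item $h_2\in H$ swaps the two points of $A_{i\pi}$ precisely when $i\in J$.
\end{itemize}
Then $h_1k_1h_2$ maps $a_i$ to $a_ig$ if $i\in J$, and to $a_{i\pi}'$ if $i\notin J$. The points $a_ig$ with $i\notin J$ are distinct elements of $A'$. So there exists $k_2\in K$ with $a_{i\pi}'k_2=a_ig$ for all $i\notin J$, and we take $f=h_1k_1h_2k_2$. \epf

\section{Finite subsemigroups of $\P(G)$}\label{sect:main}

We are now ready to encode an instance $\Pi=(\Sigma,\R,s,t)$ by equations in a semigroup. Let $1$ be a symbol not in $\Sigma$, and put
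\[
\Sigma^1=\Sigma\cup\{1\},\qquad \R^1=\R\cup\set{(b,1,b)}{b\in\Sigma},\qquad k=|\Sigma^1|.
\]
We introduce $2k+1$ further symbols, called \emph{heads}: $u_b$ and $v_b$ for $b\in\Sigma^1$, and $w$. A \emph{$\Pi$-system} in a semigroup $S$ consists of elements $x_b,y_b\in S$ for each $b\in\Sigma^1$, and $p_h,p_h',q_h,q_h'\in S$ for each head $h$, satisfying the equations below. In these, and from now on, we abbreviate $p_hq_h$ to $h$, and $q_h'p_h'$ to $h'$.
\begin{align}
&p_hp_h'p_h=p_h,\quad p_h'p_hp_h'=p_h',\quad q_hq_h'q_h=q_h,\quad q_h'q_hq_h'=q_h' &&\text{for each head $h$,}\label{E1}\\
&u_b'x_1=v_b' &&\text{for $b\in\Sigma^1$,}\label{E2}\\
&x_bv_c=u_d &&\text{for $(b,c,d)\in\R^1$,}\label{E3}\\
&y_1u_1'=w', &&\label{E4}\\
&wy_b=u_b &&\text{for $b\in\Sigma$.}\label{E5}
\end{align}
We call the system \emph{proper} if $u_s\neq u_t$.

\begin{prop}\label{prop:sound}
If $\Pi$ is valid and $G$ is a periodic group, then there is no proper $\Pi$-system in $\P(G)$.
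\end{prop}

\pf Consider a $\Pi$-system in $\P(G)$. By \eqref{E1} and Lemma \ref{lem:inverse}, we have $p_h'=p_h^{-1}$ and $q_h'=q_h^{-1}$, and hence $h'=h^{-1}$, for each head $h$. Put $\xi=x_1^{-1}$ and $\eta=y_1^{-1}$. Inverting both sides of \eqref{E2} and \eqref{E4} gives $\xi u_b=v_b$ and $u_1\eta=w$. So \eqref{E3} and \eqref{E5} become equations in the variants $\P(G)^\xi$ and $\P(G)^\eta$:
\[
x_b\star_\xi u_c=u_d\quad\text{for $(b,c,d)\in\R^1$,}\qquad\qquad u_1\star_\eta y_b=u_b\quad\text{for $b\in\Sigma$.}
\]
Let $\ell,\varrho:\Sigma^*\to\P(G)$ be the monoid homomorphisms with $\ell(b)=x_b\xi$ and $\varrho(b)=\eta y_b$. Since $(b,1,b)\in\R^1$, we have $\ell(b)u_1=u_b=u_1\varrho(b)$ for all $b\in\Sigma$. It follows that $\ell(\beta)u_1=u_1\varrho(\beta)$ for every word $\beta$. If $(b,c,d)\in\R$, then
\[
\ell(bc)u_1=\ell(b)u_c=u_d=\ell(d)u_1.
\]
So, for all words $\alpha$ and $\beta$,
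\[
\ell(\alpha bc\beta)u_1=\ell(\alpha)\ell(bc)u_1\varrho(\beta)=\ell(\alpha)\ell(d)u_1\varrho(\beta)=\ell(\alpha d\beta)u_1.
\]
Since $\Pi$ is valid, $s$ can be transformed into $t$ by replacements of this kind and their reverses. Hence $u_s=\ell(s)u_1=\ell(t)u_1=u_t$. \epf

For the other direction we need a proper system that generates a semigroup of bounded size. Put
\[
n=2k+5\qquad\text{and}\qquad N(\Pi)=12n^2(2k)^{15}.
\]

\begin{prop}\label{prop:complete}
Suppose $\Pi$ is refuted in a finite group. Then there is a finite group $G$ such that some subsemigroup of $\P(G)$ of size at most $N(\Pi)$ contains a proper $\Pi$-system.
\end{prop}

\pf By Cayley's Theorem, $\Pi$ is refuted by a map $\Sigma\to\S_r:b\mapsto\bar b$, for some $r$. Let $\bar1$ be the identity of $\S_r$, so that $\bar b\bar c=\bar d$ for all $(b,c,d)\in\R^1$. Take $X,K,H$ as in Section \ref{sect:TXa}, and put $G=\S_X\wr\Z_n$. We name the $n$ elements of $\Z_n$, in any order, as $\lambda_0,\lambda_1,\rho_0,\rho_1$, and $\pi_h$ for each head $h$. To each head we assign $i_h,j_h\in\Z_n$ and $\gamma_h\in\S_r$, as follows:
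\[
\begin{array}{c|ccc}
h&i_h&j_h&\gamma_h\\ \hline
u_b&\lambda_0&\rho_0&\bar b\\
v_b&\lambda_1&\rho_0&\bar b\\
w&\lambda_0&\rho_1&\bar 1
\end{array}
\]
Let $S$ be the subsemigroup of $\P(G)$ generated by the sets
\begin{align*}
x_b&=[\lambda_0,\bar b,\lambda_1], & p_h&=[i_h,\gamma_hK,\pi_h], & p_h'&=[\pi_h,\gamma_h^{-1}K,i_h],\\
y_b&=[\rho_1,\bar b,\rho_0], & q_h&=[\pi_h,H,j_h], & q_h'&=[j_h,H,\pi_h].
\end{align*}
We calculate using Lemma \ref{lem:wreath} and Proposition \ref{prop:fibres}. The equations \eqref{E1} hold because $K$ and $H$ are subgroups and $\gamma_h$ normalises $K$. Also,
\[
h=[i_h,\gamma_hKH,j_h]\qquad\text{and}\qquad h'=[j_h,\gamma_h^{-1}HK,i_h].
\]
The remaining equations follow:
\begin{align*}
u_b'x_1&=[\rho_0,\bar b^{-1}HK,\lambda_1]=v_b', & x_bv_c&=[\lambda_0,\bar b\bar cKH,\rho_0]=u_d,\\
y_1u_1'&=[\rho_1,HK,\lambda_0]=w', & wy_b&=[\lambda_0,KH\bar b,\rho_0]=u_b.
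\end{align*}
Since $\bar s\neq\bar t$, the fibres $\bar sKH$ and $\bar tKH$ are distinct. So we have a proper $\Pi$-system in $S$.

It remains to bound $|S|$. Think of each generator $[i,U,j]$ as an arrow from $i$ to $j$ with \emph{label} $U$. Each label has the form $\gamma$, $\gamma K$ or $\gamma H$, where $\gamma$ is the element of
\[
\Gamma_0=\set{\bar b,\ \bar b^{-1}}{b\in\Sigma^1}
\]
displayed in its definition (so $\gamma=\bar1$ for $q_h$ and $q_h'$). We call $\gamma$ the \emph{twist} of the arrow. By Lemma \ref{lem:wreath}, every product of generators has the form $[i,Z,j]$. If the arrows do not form a directed walk, then $Z=\S_X$. If they do, then $Z$ is the product of their labels, and we now consider this case.

Call $x_b,p_h,p_h'$ \emph{left} arrows and $y_b,q_h,q_h'$ \emph{right} arrows. Divide the walk into maximal \emph{runs} of arrows of the same kind. Since $\S_r$ normalises $K$ and $H$, we have $Z=\gamma W$. Here $\gamma$ is the product of the twists, and $W$ is the product of the subgroups occurring in the labels, taken in order. We make two observations.
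\begin{itemize}
\item[(i)] Consecutive runs meet at a vertex $\pi_h$, as these are the only vertices incident with arrows of both kinds. So if there are at least two runs, then every left run contributes a factor $K$ to $W$, and every right run contributes a factor $H$.
\item[(ii)] The product of the twists along a run lies in $\Gamma_0^3$. Indeed, $p_h$ is the only left arrow entering $\pi_h$, and $p_h'$ is the only one leaving it. So, except possibly at the two ends of a left run, these arrows occur in adjacent pairs $p_hp_h'$, whose twists cancel. No walk of left arrows leads from $\lambda_1$ to $\lambda_0$, so a left run contains at most one arrow $x_b$. Similarly, a right run contains at most one arrow $y_b$, and its other twists are trivial.
\end{itemize}
If there are six or more runs, then $W\supseteq KHKHK$ by (i), and so $Z=\S_X$ by Lemma \ref{lem:five}. If there are at most five, then $\gamma\in\Gamma_0^{15}$ by (ii), and $W$ is one of the $11$ alternating products of at most five factors $K$ and $H$ (counting the empty product). So there are at most $11(2k)^{15}+1$ possibilities for $Z$, and $n^2$ for the pair $(i,j)$. This gives $|S|\leq N(\Pi)$. \epf

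\begin{rem}
In this construction, $\xi=x_1^{-1}=[\lambda_1,\bar1,\lambda_0]$. The sets $x_b$ generate a copy of the group $\langle\bar b:b\in\Sigma\rangle$ inside the variant $\P(G)^\xi$, and this group can be arbitrarily large. It is hidden from $S$ because $S$ need not contain the sandwich element $\xi$. Nevertheless, as the proof of Proposition \ref{prop:sound} shows, the multiplication table of $S$ determines how $\xi$ acts on the heads $u_b$.
\end{rem}

We can now prove the main result. Finite semigroups are given by their multiplication tables.

\begin{thm}\label{thm:main}
There is no recursive class $\mathcal C$ of finite semigroups with both of the following properties:
\begin{itemize}
\item[\emph{(i)}] every finite semigroup that embeds in $\P(G)$ for some finite group $G$ belongs to $\mathcal C$,
\item[\emph{(ii)}] every member of $\mathcal C$ embeds in $\P(G)$ for some periodic group $G$.
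\end{itemize}
\end{thm}

\pf Suppose $\mathcal C$ is such a class. Let $\mathcal D$ be the set of instances $\Pi$ for which some member of $\mathcal C$ of size at most $N(\Pi)$ contains a proper $\Pi$-system. Given $\Pi$, there are only finitely many multiplication tables, and finitely many families of elements, to examine. So $\mathcal D$ is recursive. By (i) and Proposition \ref{prop:complete}, $\mathcal D$ contains every instance refuted in a finite group. An embedding carries proper systems to proper systems, so by (ii) and Proposition \ref{prop:sound}, $\mathcal D$ contains no valid instance. This contradicts Proposition \ref{prop:groups}. \epf

If $G$ is a subgroup of $G'$, then $\P(G)$ is a subsemigroup of $\P(G')$. So we obtain the solution of \cite[Problem 1.3]{Notebook}.

\begin{cor}\label{cor:main}
Let $\mathcal G$ be any class of periodic groups that contains the finite symmetric groups, such as the class of finite, of locally finite, or of periodic groups. Then no algorithm decides whether a finite semigroup embeds in $\P(G)$ for some $G\in\mathcal G$. \hfill$\Box$
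\end{cor}

\begin{rem}
It follows that no first-order sentence, and in particular no finite set of quasi-identities, picks out these semigroups among the finite ones. It also follows that, for those finite semigroups $S$ that do embed in some finite $\P(G)$, the least possible $|G|$ is not bounded by any computable function of $|S|$.
\end{rem}

\section{Commutative subsemigroups of $\P(G)$}\label{sect:comm}

We close by showing that commutative semigroups, finite or infinite, behave quite differently. We write $S^{(1)}$ for the monoid obtained by adjoining a new identity to $S$, whether or not $S$ already has one. A partial order on a commutative monoid is \emph{compatible} if $x\leq y$ implies $xz\leq yz$. The proof below adjoins generic factors one stage at a time, in the spirit of Trnkov\'a's theorem \cite{Trnkova}. The point is that the new factors can be given finite order.

\begin{thm}\label{thm:comm}
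For a commutative semigroup $S$, the following are equivalent:
\begin{itemize}
\item[\emph{(i)}] $S$ embeds in $\P(G)$ for some periodic group $G$,
\item[\emph{(ii)}] $S$ embeds in $\P(G)$ for some direct sum $G$ of finite cyclic groups,
\item[\emph{(iii)}] $S^{(1)}$ has a compatible partial order in which every $s$ satisfies $1\leq s^m$ for some $m\geq1$.
\end{itemize}
\end{thm}

\pf Clearly (ii) implies (i). Suppose $S\sub\P(G)$ with $G$ periodic. After replacing $G$ by $G\times\Z_2$, and each $U\in S$ by $U\times\Z_2$, we may assume that $\{1\}\notin S$. Then $S^{(1)}\cong S\cup\{\{1\}\}$, which we order by inclusion. If $U$ contains an element of order $m$, then $1\in U^m$. This proves (iii).

Now assume (iii), and put $M=S^{(1)}$. Note that $1\leq s^m$ implies $1\leq s^{jm}$ for all $j\geq0$. We write all groups multiplicatively. For a group $G$ and a set $Y\sub G\times M$, let $\overline Y$ consist of the pairs $(g,t)$ such that $(g,s)$ lies in the submonoid generated by $Y$, for some $s\leq t$. By compatibility, $\overline Y$ is itself a submonoid. We construct groups $G_0\leq G_1\leq\cdots$ and submonoids $\Lambda_n=\overline{\Lambda_n}\sub G_n\times M$.

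Let $G_0$ be the direct sum of cyclic groups $\langle c_s\rangle$, for $s\in S$, where $c_s$ has an order $m\geq2$ such that $1\leq s^m$. Let $\Lambda_0=\overline{\set{(c_s,s)}{s\in S}}$. Suppose a product of these generators has first coordinate $c_s$. Then the exponent of $(c_s,s)$ is congruent to $1$ modulo the order of $c_s$, and the exponent of any other $(c_z,z)$ is divisible by the order of $c_z$. Hence
\begin{equation}\label{eq:sep}
(c_s,t)\in\Lambda_0\quad\text{implies}\quad s\leq t.
\end{equation}

Suppose $G_n$ and $\Lambda_n$ have been defined. For each triple $\tau=(g,s,t)$ with $s,t\in S$ and $(g,st)\in\Lambda_n$, choose $m_\tau\geq1$ such that $g^{m_\tau}=1$, $1\leq s^{m_\tau}$ and $1\leq t^{m_\tau}$. Let $G_{n+1}$ be the direct sum of $G_n$ and cyclic groups $\langle y_\tau\rangle$ of order $m_\tau$. Let $\Lambda_{n+1}=\overline Y$, where $Y$ consists of $\Lambda_n$ and all the pairs $(y_\tau,s)$ and $(y_\tau^{-1}g,t)$. We claim that
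\begin{equation}\label{eq:cons}
\Lambda_{n+1}\cap(G_n\times M)=\Lambda_n.
\end{equation}
By commutativity, a product of elements of $Y$ is an element of $\Lambda_n$ multiplied by factors of the form $(y_\tau,s)^i(y_\tau^{-1}g,t)^j$, for finitely many distinct $\tau$. If its first coordinate lies in $G_n$, then $i\equiv j\pmod{m_\tau}$ in each of these factors. Putting $l=\min(i,j)$, the factor equals $(g^l,s^it^j)$, and $(st)^l\leq s^it^j$. Since $(g,st)^l\in\Lambda_n$, the factor lies in $\Lambda_n$. This proves \eqref{eq:cons}.

Finally, put $G=\bigcup_nG_n$ and $\Lambda=\bigcup_n\Lambda_n$. For $s\in S$, let $U_s=\set{g\in G}{(g,s)\in\Lambda}$, which contains $c_s$. We have $U_sU_t\sub U_{st}$ since $\Lambda$ is a submonoid, and the elements $y_\tau$ give the reverse inclusion. If $U_s=U_t$, then \eqref{eq:sep} and \eqref{eq:cons} give $s\leq t\leq s$. So $s\mapsto U_s$ is an embedding, and (ii) holds. \epf

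The next result was previously known for regular commutative semigroups and for certain finite ones; see \cite[Problem 5.3]{Notebook}.

\begin{cor}\label{cor:periodic}
Every periodic commutative semigroup embeds in the power semigroup of a periodic abelian group.
\end{cor}

\pf On $S^{(1)}$, put $x\leq y$ if $y=xe$ for some idempotent $e\in S^{(1)}$. This relation is reflexive, transitive and compatible. If $y=xe$ and $x=yf$, then $x=xef=xe=y$, so it is antisymmetric. Each element has an idempotent power, so Theorem \ref{thm:comm} applies. \epf

\begin{cor}\label{cor:local}
There is a countable commutative semigroup that does not embed in the power semigroup of a periodic group, although each of its finitely generated subsemigroups does.
\end{cor}

\pf Let $S$ consist of an infinite monogenic semigroup $\{z,z^2,\ldots\}$, the pairs $(k,j)$ with $k\geq2$ and $j\in\Z_k$, and a zero. Put $z^i(k,j)=(k,j)z^i=(k,j+i)$, and let the product of any two pairs be $0$. Suppose $S^{(1)}$ has a compatible partial order with $1\leq z^m$, where $m\geq1$. For $k>m$, we get
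\[
(k,0)\leq(k,m)\leq(k,2m)\leq\cdots\leq(k,km)=(k,0),
\]
which is impossible as $(k,m)\neq(k,0)$. So $S$ fails the condition of Theorem \ref{thm:comm}.

Any finitely generated subsemigroup lies in one of the subsemigroups $S_n$ obtained by keeping only the pairs with $k\leq n$. Consider the submonoid $L=\set{z^{i\cdot n!}}{i\geq0}\cup\{0\}$ of $S_n^{(1)}$, and put $x\leq y$ if $y\in xL$. This is a compatible quasi-order, and every element has a power in $L$. If $x\leq y$ and $x\neq y$, then either $y=0$, or else $x=z^i$ and $y=z^j$ with $0\leq i<j$. In neither case is $y\leq x$. So Theorem \ref{thm:comm} applies to $S_n$. \epf

\begin{rem}
By Corollary \ref{cor:periodic}, the periodic case of Corollary \ref{cor:main} becomes trivial for commutative semigroups. Our construction may produce an infinite group even when $S$ is finite, and we do not settle whether every finite commutative semigroup embeds in the power semigroup of a finite abelian group; compare \cite{Lau}.
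\end{rem}

\end{document}
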